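\documentclass[final]{article}
\usepackage[a4paper,left=36mm,right=36mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)},noitemsep}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introA}{Theorem~\ref{criterion}}
\newtheorem*{introB}{Theorem~\ref{threshold}}
\newtheorem*{introC}{Corollary~\ref{sizedecides}}
\newtheorem*{introD}{Theorem~\ref{large}}
\newtheorem*{introE}{Corollary~\ref{independence}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\VP}{\mathrm{VP}}
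\newcommand{\bVP}{\mathbb{VP}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\ot}{\operatorname{ot}}
\newcommand{\scott}{\operatorname{scott}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cat}{{}^\frown}
\newcommand{\hj}{\hat\jmath}

\title{Berkeley Cardinals and Vop\v enka's Principle\\ for Arbitrary Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mohammd showed in $\ZF$ that if Vop\v enka's Principle fails but holds for finite types, then it first fails at a type whose rank is a Berkeley cardinal $\delta$. We give a criterion that decides the principle for each individual type with a binary relation symbol, at every level of definability from $\Sigma_1$ and $\Pi_1$ up. We then ask whether $\delta$ is also a threshold for the size of a type. It is for types that inject into the power set of an ordinal, and for all types if $\delta$ is rank reflecting. In general it is not. By a Prikry-type construction that preserves Berkeley cardinals, the principle can fail for a type of size $\delta$ and yet hold for a type that does not inject into a prescribed $V_\gamma$.
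\end{abstract}

\section{Introduction}

In 1971, Kenneth Kunen \cite{kunen} used the Axiom of Choice ($\AC$) to show that the identity is the only elementary embedding of the universe into itself. Without $\AC$, one may go much further and ask that every large enough transitive set have self-embeddings with small critical point. This is W.~Hugh Woodin's notion of a Berkeley cardinal (Definition~\ref{fixable}), whose basic theory is due to Joan Bagaria, Peter Koellner, and Woodin \cite{lcbc}.\footnote{The preprint \cite{mccallum} claims that Reinhardt cardinals are inconsistent with $\ZF$. We make no use of this claim. Our consistency results are relative ones.} We work in $\ZF$ throughout, and write $\BC$ for the assertion that a Berkeley cardinal exists.

Vop\v enka's Principle, $\bVP$, says that every definable proper class of structures of one type has two distinct members with an elementary embedding between them. In $\ZFC$ any type can be coded by one binary relation, because every set carries a rigid relation \cite{vph}. Marwan Salam Mohammd found that in $\ZF$ the obstacle to such a reduction is a Berkeley cardinal. Write $\bVP^\alpha$ for the restriction of $\bVP$ to types in $V_\alpha$.

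\begin{theorem}[{Mohammd \cite[Theorem~5.2]{mohammd}}]\label{old}
Suppose that $\bVP$ fails and $\bVP^\omega$ holds. Then there is a Berkeley cardinal $\delta$ such that $\bVP^\delta$ holds and $\bVP^{\delta+1}$ fails.
\end{theorem}

Among the types of rank at least $\delta$, this tells us only that some are bad. It does not say which, and rank cannot tell us, since renaming the symbols of a type changes its rank but not the principle. In this paper, we treat each type separately.

Let $\Gamma$ be one of $\mathbf{\Sigma_n},\mathbf{\Pi_n}$ with $n\geq1$, parameters being allowed. Write $\VP_\tau(\Gamma)$ for the principle restricted to $\Gamma$ classes of structures of type $\tau$. We write $\VP(\Gamma)$ if this holds for all $\tau$, and $\bVP_\tau$ if it holds for all $\Gamma$. A type is \emph{binary} iff it contains a binary relation symbol, and $\{E\}$ is the type with one such symbol and nothing else. A set is \emph{$\delta$-fixable} iff the embeddings in the definition of a Berkeley cardinal can be found with critical point below $\delta$ and fixing that set pointwise. It is \emph{fixable} iff this holds for some $\delta$. Our first result needs no hypothesis beyond $\ZF$.

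\begin{introA}
For every binary type $\tau$, $\VP_\tau(\Gamma)$ holds iff either $\VP(\Gamma)$ holds or $\tau$ is fixable.
\end{introA}

Let $\scott(X)$ be the least $\alpha$ such that $X$ injects into $V_\alpha$, and let $\aleph^*(X)$ be the least nonzero ordinal onto which $X$ cannot be mapped. We obtain the following strengthening of Theorem~\ref{old}.

\begin{introB}[$\ZF+\neg\VP(\Gamma)$]
If $\VP_{\{E\}}(\Gamma)$ holds, then there is a largest Berkeley cardinal $\delta$, and for every binary type $\tau$,
\[
\scott(\tau)<\delta\ \Longrightarrow\ \VP_\tau(\Gamma)\ \Longleftrightarrow\ \bVP_\tau\ \Longleftrightarrow\ \tau\text{ is $\delta$-fixable}\ \Longrightarrow\ \aleph^*(\pow(\tau))<\delta.
\]
\end{introB}

Mohammd's proof passes through choiceless extendible cardinals, and gives a level-by-level result for finite types from $\mathbf{\Pi_2}$ up \cite[Remark~5.6]{mohammd}. Ours is a short coding argument, which also covers $\mathbf{\Sigma_1}$ and $\mathbf{\Pi_1}$.

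In the situation of Theorem~\ref{threshold}, the natural guess is that $\delta$ is an exact threshold for size:
\begin{equation}\tag{$*$}
\text{for every binary type $\tau$,}\qquad \VP_\tau(\Gamma)\iff\scott(\tau)<\delta.
\end{equation}
Most of the paper is spent on settling the status of $(*)$. It is true in two broad cases. Rank reflecting ordinals (Definition~\ref{reflecting}) include all $\Sigma_2$-correct ones.

\begin{introC}
The equivalence in $(*)$ holds for all binary $\tau$ that inject into $\pow(\theta)$ for some ordinal $\theta$. If $\delta$ is rank reflecting, it holds for all binary $\tau$.
\end{introC}

With one more power set, however, the size of a good type can be made as large as we like.

\begin{introD}
Let $\delta$ be a Berkeley cardinal and $\gamma$ an ordinal. There are a generic extension $V[G]$ and a model $N$ of $\ZF$, with $V\subset N\subset V[G]$ and $N_\gamma=V_\gamma$, in which the following hold:
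\begin{enumerate}
\item $\delta$ is a Berkeley cardinal.
\item There is a $\delta$-fixable set $X$ with $\scott(X)>\gamma$. It is a countable union of pairs, and it injects into $\pow(\pow(\theta))$ for some ordinal $\theta$.
\end{enumerate}
\end{introD}

\begin{introE}
Let $T$ be the theory $\ZF+\bVP^\omega+\neg\VP(\mathbf{\Pi_1})$, and take $\Gamma=\mathbf{\Pi_1}$ in $(*)$.
\begin{enumerate}
\item If $\ZF+\BC$ is consistent, then so is $T+\neg(*)$.
\item If $\ZF$ with a rank reflecting Berkeley cardinal is consistent, then so is $T+(*)$.
\end{enumerate}
\end{introE}

One point is left open. We do not know whether the last implication of Theorem~\ref{threshold} can always be reversed (Question~\ref{open}).

The closest earlier work, apart from \cite{mohammd}, is that of Gabriel Goldberg \cite{goldberg}. He considers rank-Berkeley embeddings with $j(X)=j[X]$, and bounds $\scott(X)$ for such $X$ by an almost supercompact cardinal. Section~\ref{sec:size} adapts his argument, and Theorem~\ref{large} shows that no such bound can be lowered to the Berkeley cardinal itself. The ultrafilters we use were also discovered by him. William Adkisson and Omer Ben-Neria \cite{abn} have studied Prikry forcing with such ultrafilters. Forcings that preserve a Berkeley cardinal while changing its cofinality appear in \cite{lcbc} and \cite{cutolo}. Tom de Groot and Wojciech Wo{\l}oszyn \cite{dgw} proved that $\bVP$ is preserved by symmetric extensions (see also \cite{karagila}), using embeddings that fix the forcing pointwise. That method is not available here, as our forcing lies far above the critical points. Other characterizations of Berkeley cardinals, by graph endomorphisms and by compactness, are in \cite{rigidity} and \cite{osinski}.

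The paper is arranged as follows. Section~\ref{sec:fix} introduces fixable sets, and Section~\ref{sec:vp} proves Theorems~\ref{criterion} and~\ref{threshold}. Section~\ref{sec:size} contains the positive results on $(*)$. In Section~\ref{sec:measures} we construct a sequence of ultrafilters, and in the last section we force with it to prove Theorem~\ref{large} and Corollary~\ref{independence}.

\section{Fixable Sets}\label{sec:fix}

We write $\aleph(X)$ for the least ordinal that does not inject into $X$. As in \cite{lcbc}, $\kappa$ is \emph{inaccessible} iff no $V_\alpha$ with $\alpha<\kappa$ maps cofinally into $\kappa$. Recall that if $\lambda$ is a limit ordinal and $j:V_\lambda\to V_{\lambda'}$ is elementary with critical point $\kappa$, then $j$ is the identity on $V_\kappa$, $\kappa$ is inaccessible, and $V_\kappa\models\ZF$.

\begin{definition}\label{fixable}
A set $X$ is \emph{$\delta$-fixable} iff for every transitive $M$ with $\delta\in M$ and $X\subset M$ there is an elementary $j:M\to M$ that moves an ordinal below $\delta$ and is the identity on $X$. It is \emph{fixable} iff it is $\delta$-fixable for some ordinal $\delta$. A nonzero cardinal $\delta$ is \emph{Berkeley} iff $\zeta+1$ is $\delta$-fixable for every $\zeta<\delta$.
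\end{definition}

The last clause restates the usual definition. A $\delta$-fixable set is $\delta'$-fixable for all $\delta'\geq\delta$, so a limit of Berkeley cardinals is Berkeley.

For a set $t$, let $M(t)$ be the least transitive set with $t$ as an element. Then $t$ is the only element of $M(t)$ that belongs to no other, and the coordinates of an ordered pair are definable in any transitive set containing it. So an elementary $j:M(t)\to M(t')$ sends $t$ to $t'$ and, for tuples, coordinates to coordinates. If $j$ fixes a transitive set, then its restriction to that set is elementary, by relativizing formulas. Taking $t=(V_\lambda,b)$ gives the following version of a lemma from \cite{lcbc}.

\begin{lemma}\label{parameters}
Suppose that $X$ is $\delta$-fixable and that $\lambda$ is a limit ordinal with $\delta,X,b\in V_\lambda$. Then there is an elementary $j:V_\lambda\to V_\lambda$ with $\crit j<\delta$ and $j(b)=b$ that is the identity on $X$.
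\end{lemma}

From now on, ``let $j$ fix $b$'' refers to this lemma, with $\lambda$ a limit ordinal above the ranks of all the objects under discussion. If $\delta$ is Berkeley, we may also require $\crit j>\zeta$ for any given $\zeta<\delta$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item If $X$ is $\delta$-fixable and $Y$ injects into $X$, then $Y$ is $\delta$-fixable. In particular, if $\delta$ is Berkeley and $\scott(Y)<\delta$, then $Y$ is $\delta$-fixable.
\item If $X$ is $\delta$-fixable, then $\aleph^*(\pow(X))<\delta$.
\item If $X$ is fixable, then the least $\delta$ for which it is $\delta$-fixable is Berkeley.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i): Let $f:Y\to X$ be injective, and let $M$ be given. Let $j$ fix $(M,f)$ and be the identity on $X$. For $y\in Y$ we have $f(j(y))=j(f(y))=f(y)$, so $j(y)=y$. Thus $j\vert_M$ is as required. For the second statement, take $X=V_\alpha$ with $\alpha<\delta$.

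Part (ii): Let $j$ fix $X$ and be the identity on $X$, with critical point $\kappa<\delta$. Then $j(A)=A$ for all $A\subset X$. If $f:\pow(X)\to\kappa$ were onto, then $j(f)$ would map $\pow(X)$ onto $j(\kappa)$. But $j(f)(A)=j(f(A))<\kappa$ for all $A$. So $\aleph^*(\pow(X))\leq\kappa$.

Part (iii): Let $\zeta<\delta$, and let $M_\zeta$ witness that $X$ is not $\zeta$-fixable. Given a transitive $M$ with $\delta\in M$, let $j$ fix $(M,M_\zeta,\zeta)$ and be the identity on $X$, with $\crit j<\delta$. By the choice of $M_\zeta$, $j$ moves no ordinal below $\zeta$. So $j\vert_M$ has its critical point strictly between $\zeta$ and $\delta$. In particular, $\delta$ is a limit of critical points, and hence a cardinal.
\end{proof}

\section{VP and Fixable Types}\label{sec:vp}

A \emph{type} is a set of symbols. A symbol is a triple $(x,e,n)$, where $x$ is any set, $e\in\{0,1\}$ says whether it is a relation or a function symbol, and $n$ is its arity. Relation symbols have positive arity, and constants are function symbols of arity $0$. A \emph{$\tau$-structure} is a pair consisting of a nonempty set and an interpretation function with domain $\tau$.

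The next proposition is proved in the same way as \cite[Proposition~5.1]{mohammd}.

\begin{proposition}\label{fixtovp}
If a type $\tau$ is fixable, then $\bVP_\tau$ holds.
\end{proposition}

\begin{proof}
Let $\tau$ be $\delta$-fixable and let $\mathcal C$ be a proper class of $\tau$-structures. Let $\langle\rho_\xi\mid\xi<\delta\rangle$ list the first $\delta$ ranks of members of $\mathcal C$, and let $S$ be the set of members of $\mathcal C$ with these ranks. Let $j$ fix $S$, $\tau$, and this sequence, and be the identity on $\tau$, with critical point $\kappa<\delta$. Take $A\in S$ of rank $\rho_\kappa$. Then $j(A)\in S$ has rank $\rho_{j(\kappa)}$, so $j(A)\neq A$. As $j$ fixes every $\tau$-formula, it restricts to an elementary embedding of $A$ into $j(A)$.
\end{proof}

For the converse, a witness to the failure of fixability takes over the role that a rigid relation has in $\ZFC$.

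\begin{theorem}\label{criterion}
For every binary type $\tau$, $\VP_\tau(\Gamma)$ holds iff either $\VP(\Gamma)$ holds or $\tau$ is fixable.
\end{theorem}

\begin{proof}
One direction follows from Proposition~\ref{fixtovp}. For the other, assume that $\VP_\tau(\Gamma)$ holds and that $\tau$ is not fixable. Let $\mathcal C$ be a proper $\Gamma$ class of structures of some type $\sigma$. Choose $\alpha$ with $\sigma\subset V_\alpha$, a transitive set $M$ witnessing that $\tau$ is not $\alpha$-fixable, and a limit ordinal $\lambda$ with $M\in V_\lambda$. Let $E\in\tau$ be a binary relation symbol.

For $A\in\mathcal C$, define a $\tau$-structure $A^*$ with universe $M((V_\lambda,M,E,A))$. This universe includes $\tau$. Interpret $E$ as membership, every other relation symbol $s$ as $\{(s,\dots,s)\}$, and every function symbol $s$ as the constant function with value $s$. The map $A\mapsto A^*$ is injective and is $\Delta_1$ in the parameters $V_\lambda,M,E,\tau$. Since $A$ belongs to the universe of $A^*$, the proper class $\{A^*\mid A\in\mathcal C\}$ is defined from $\mathcal C$ by a bounded quantifier and a $\Delta_1$ condition. It is therefore $\Gamma$. So there are distinct $A,B\in\mathcal C$ and an elementary $j:A^*\to B^*$.

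By the remarks before Lemma~\ref{parameters}, $j$ fixes $V_\lambda$, $M$, and $E$, and $j(A)=B$. The other symbols of $\tau$ are fixed because of the way they were interpreted. So $j\vert_M$ is an elementary embedding of $M$ into itself that is the identity on $\tau$. By the choice of $M$, it moves no ordinal below $\alpha$. As $j\vert_{V_\lambda}$ is elementary, $j$ is the identity on $V_\alpha$, and hence on $\sigma$.

Let $\varphi$ be a $\sigma$-formula with symbols $s_1,\dots,s_r$. By induction on $\varphi$, there is a formula $\varphi'$ of set theory such that $\varphi'(C,s_1,\dots,s_r,\vec a)$ expresses $C\models\varphi(\vec a)$ in every transitive set containing the $\sigma$-structure $C$. Since $j(A)=B$ and $j(s_i)=s_i$, it follows that $j$ restricts to an elementary embedding of $A$ into $B$.
\end{proof}

\begin{theorem}[$\ZF+\neg\VP(\Gamma)$]\label{threshold}
If $\VP_{\{E\}}(\Gamma)$ holds, then there is a largest Berkeley cardinal $\delta$, and for every binary type $\tau$,
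\[
\scott(\tau)<\delta\ \Longrightarrow\ \VP_\tau(\Gamma)\ \Longleftrightarrow\ \bVP_\tau\ \Longleftrightarrow\ \tau\text{ is $\delta$-fixable}\ \Longrightarrow\ \aleph^*(\pow(\tau))<\delta.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{criterion}, $\{E\}$ is fixable, so there is a Berkeley cardinal by Lemma~\ref{basic}(iii). Let $\sigma$ be a type for which $\VP_\sigma(\Gamma)$ fails. By Proposition~\ref{fixtovp} and Lemma~\ref{basic}(i), no Berkeley cardinal exceeds $\scott(\sigma)$. The supremum $\delta$ of the Berkeley cardinals is then the largest one. By Lemma~\ref{basic}(iii), every fixable set is $\delta$-fixable. The two equivalences now follow from Proposition~\ref{fixtovp} and Theorem~\ref{criterion}, and the two implications from Lemma~\ref{basic}(i) and (ii).
\end{proof}

To recover Theorem~\ref{old}, note that every type in $V_\delta$ is fixable, and that $V_{\delta+1}$ contains a binary type $\tau$ with $\delta$ constants, for which $\aleph^*(\pow(\tau))>\delta$.

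\section{The Size of Fixable Sets}\label{sec:size}

We now look for conditions under which $\aleph^*(\pow(X))<\delta$ implies $\scott(X)<\delta$. When it does, all five statements in Theorem~\ref{threshold} are equivalent.

\begin{proposition}\label{setsofordinals}
If $\delta$ is a limit ordinal, $X$ injects into $\pow(\theta)$ for some ordinal $\theta$, and $\aleph^*(\pow(X))<\delta$, then $\scott(X)<\delta$.
\end{proposition}

\begin{proof}
Assume that $X\subset\pow(\theta)$, and let $D=\{\min(x\mathbin\triangle y)\mid x,y\in X,\ x\neq y\}$. This is the image of a subset of $\pow(X)$, so $\ot(D)<\delta$. The map $x\mapsto x\cap D$ is injective on $X$. Hence $X$ injects into $\pow(\ot(D))\subset V_{\ot(D)+1}$.
\end{proof}

For an ordinal $\eta$, let $S_\eta$ be the class $\{\scott(Y)\mid\aleph^*(\pow(Y))\leq\eta\}$. The idea of counting the Scott ranks of the subsets of a set comes from \cite[Section~2]{goldberg}.

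\begin{lemma}\label{fewranks}
If $\delta$ is Berkeley and $\eta<\delta$, then $S_\eta$ is a set of order type less than $\delta$.
\end{lemma}

\begin{proof}
Otherwise, let $\langle\sigma_\xi\mid\xi<\delta\rangle$ list the first $\delta$ members of $S_\eta$. Let $j$ fix this sequence, with critical point $\kappa$ strictly between $\eta$ and $\delta$. Take $Y\subset V_{\sigma_\kappa}$ with $\scott(Y)=\sigma_\kappa$ and $\aleph^*(\pow(Y))\leq\eta$, and put
\[
R=\{\xi<\kappa\mid\scott(Z)=\sigma_\xi\text{ for some }Z\subset Y\}.
\]
Then $\ot(R)<\eta<\kappa$, so $j(R)=R$. On the other hand, $j[Y]$ is a subset of $j(Y)$ with $\scott(j[Y])=\sigma_\kappa$, so $\kappa\in j(R)$. This is a contradiction.
\end{proof}

The next term is borrowed from \cite{continuum}.

\begin{definition}\label{reflecting}
An ordinal $\mu$ is \emph{rank reflecting} iff whenever $\vec\alpha$ is a finite sequence of ordinals below $\mu$ and $V_\lambda\models\varphi(\vec\alpha)$ for some $\lambda$, there is such a $\lambda$ below $\mu$.
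\end{definition}

The rank reflecting ordinals form a club class that contains every $\Sigma_2$-correct ordinal.

\begin{theorem}\label{bound}
Let $\delta$ be Berkeley and let $\mu\geq\delta$ be rank reflecting. If $\aleph^*(\pow(X))<\delta$, then $\scott(X)<\mu$.
\end{theorem}

\begin{proof}
Let $\eta=\aleph^*(\pow(X))$ and $\rho=\ot(S_\eta)$. Both are below $\mu$, by Lemma~\ref{fewranks}. For limit $\lambda>\eta$, the class $S_\eta$ as computed in $V_\lambda$ is $S_\eta\cap\lambda$. For large limit $\lambda$, $V_\lambda$ satisfies that there is no largest ordinal and that $S_\eta$ is a set of order type $\rho$. So this holds for some $\lambda<\mu$. A proper initial segment of $S_\eta$ has order type less than $\rho$, so $S_\eta\subset\lambda$. In particular, $\scott(X)<\lambda<\mu$.
\end{proof}

Combining Theorem~\ref{threshold} with Proposition~\ref{setsofordinals} and with the case $\mu=\delta$ of Theorem~\ref{bound}, we get the following, under the hypotheses of Theorem~\ref{threshold}.

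\begin{corollary}\label{sizedecides}
The equivalence in $(*)$ holds for all binary $\tau$ that inject into $\pow(\theta)$ for some ordinal $\theta$. If $\delta$ is rank reflecting, it holds for all binary $\tau$.
\end{corollary}

\section{Ultrafilters Above a Berkeley Cardinal}\label{sec:measures}

Throughout this section, $\delta$ is a Berkeley cardinal, and $\kappa<\delta$ denotes the critical point of the current embedding $j$. All sequences of ordinals of length $\delta$ below are defined by recursion, taking the least suitable ordinal at each step.

For $\theta$ of uncountable cofinality, let $F_\theta$ be the filter generated by the sets $\{\xi\in C\mid\cof\xi=\omega\}$ with $C$ club in $\theta$. Let $\Fix(j)$ be the set of ordinals fixed by $j$. If $j(\theta)=\theta$, then the limit ordinals $\xi<\theta$ with $j[\xi]\subset\xi$ form a club, and those of cofinality $\omega$ are fixed by $j$. Hence
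\begin{equation}\label{fixinfilter}
j(\theta)=\theta\implies\Fix(j)\cap\theta\in F_\theta.
\end{equation}

The following proposition is due to Goldberg \cite{goldberg}, under a weaker large cardinal hypothesis. We include a proof from a Berkeley cardinal, which is short given Theorem~\ref{bound}.

\begin{proposition}[Goldberg]\label{measure}
For every ordinal $\rho$, there is a $\theta$ of uncountable cofinality such that $F_\theta$ extends to a $\rho$-complete ultrafilter.
\end{proposition}

\begin{proof}
\emph{Step 1: There are ordinals of arbitrarily large cofinality.} Otherwise there is an $\eta$ such that $\cof\aleph^*(V_\mu)=\eta$ for a proper class of limit ordinals $\mu$. Take $\langle\mu_\xi\mid\xi<\delta\rangle$ in this class with $\mu_\xi>\aleph^*(V_{\mu_\zeta})+\omega$ for $\zeta<\xi$. Let $j$ fix this sequence and $\eta$. Put $\mu=\mu_\kappa$ and $\theta=\aleph^*(V_\mu)$, so that $j(\mu)>\theta+\omega$. Since $j$ fixes $\cof\theta$, the set $j[\theta]$ is cofinal in $j(\theta)$. Every nonzero $\beta<\theta$ is the range of a function $g\in V_{\theta+\omega}$ with domain $V_\mu$. So $(g,x)\mapsto j(g)(x)$ maps a subset of $V_{\theta+\omega}\times V_{j(\mu)}\subset V_{j(\mu)}$ onto $j(\theta)$. This is impossible, because $j(\theta)=\aleph^*(V_{j(\mu)})$.

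\emph{Step 2: For each $\rho$, the filter $F_\theta$ is $\rho$-complete whenever $\cof\theta$ is large enough.} By Replacement and induction on the length of an intersection, it suffices to fix a limit ordinal $\eta$ and treat decreasing $\eta$-sequences. Suppose that there are counterexamples $\theta$ of arbitrarily large cofinality. Take counterexamples $\langle\theta_\xi\mid\xi<\delta\rangle$ with $\cof\theta_\xi\geq\aleph^*(V_{\theta_\zeta+1})$ for $\zeta<\xi$. Let $j$ fix this sequence and $\eta$, and put $\theta=\theta_\kappa$. Let $\langle A_\alpha\mid\alpha<\eta\rangle$ be a decreasing sequence in $F_\theta$ whose intersection $A$ is not in $F_\theta$.

The set $D=\bigcap\{j(C)\mid C\text{ is club in }\theta\}$ is club in $j(\theta)$. Indeed, for $\beta<j(\theta)$ the ordinals $\min(j(C)\setminus\beta)$ form a set of order type less than $\aleph^*(V_{\theta+1})\leq\cof j(\theta)$. They are therefore bounded in $j(\theta)$, and we can close off in $\omega$ steps. Every point of $D$ of cofinality $\omega$ lies in all the sets $j(A_\alpha)$. As $j[\eta]$ is cofinal in $\eta=j(\eta)$ and the sequence is decreasing, it lies in $j(A)$. So $j(A)\in F_{j(\theta)}$, contrary to elementarity.

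\emph{Step 3: Finding an atom.} Let $B_\theta=\pow(\theta)/F_\theta$. If $j$ fixes $\theta$ and $A\subset\theta$, then $A$ and $j(A)$ agree on $\Fix(j)$. By \eqref{fixinfilter}, $j$ is the identity on $B_\theta$. So $B_\theta$ is $\delta$-fixable. By Lemma~\ref{basic}(ii) and Theorem~\ref{bound}, the ordinals $\scott(B_\theta)$ are bounded. By Step~1 and Replacement, some single set $B$ is in bijection with $B_\theta$ for ordinals $\theta$ of arbitrarily large cofinality. By Lemma~\ref{basic}(i), $B$ is $\delta$-fixable.

Using Step~2, take $\langle\theta_\xi\mid\xi<\delta\rangle$ among these ordinals so that $F_{\theta_\xi}$ is $\rho$-complete, and also $\aleph(V_{\theta_\zeta+2})$-complete for all $\zeta<\xi$. Let $j$ fix this sequence and $B$, and be the identity on $B$. Put $\theta=\theta_\kappa$ and $\theta'=j(\theta)$. If $f:B\to B_\theta$ is a bijection, then so is $j(f):B\to B_{\theta'}$, and $j(f)(x)=j(f(x))$. Hence every subset of $\theta'$ agrees modulo $F_{\theta'}$ with $j(A)$ for some $A\subset\theta$.

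The map $\xi\mapsto\{A\subset\theta\mid\xi\in j(A)\}$ on $\theta'$ has a well-orderable range included in $V_{\theta+2}$. By completeness, it is constant on an $F_{\theta'}$-positive set $Z$. Each $j(A)$ either includes $Z$ or is disjoint from it. So $F_{\theta'}\cup\{Z\}$ generates an ultrafilter, and this ultrafilter is $\rho$-complete.
\end{proof}

We need a sequence of such ultrafilters. Since we cannot choose them one at a time, we iterate an embedding.

\begin{lemma}\label{sequence}
For every ordinal $\gamma$, there is a sequence $\langle\theta_i,U_i\mid i<\omega\rangle$ such that:
\begin{enumerate}
\item $\gamma+\omega<\theta_0<\theta_1<\cdots$, and $U_i$ is a countably complete ultrafilter on $\theta_i$ extending $F_{\theta_i}$.
\item Every function $\theta_0\to V_{\gamma+\omega}$ is constant on a set in $U_0$, and every function $\theta_{i+1}\to V_{\theta_i+\omega}$ is constant on a set in $U_{i+1}$.
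\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi<\delta$, let $\nu_\xi=\sup(\{\gamma\}\cup\{\vartheta_\zeta\mid\zeta<\xi\})$, and let $\vartheta_\xi$ be least such that $F_{\vartheta_\xi}$ extends to an $\aleph(V_{\nu_\xi+\omega})$-complete ultrafilter. Such an ultrafilter contains all tails of $\vartheta_\xi$, so $\vartheta_\xi>\nu_\xi+\omega$. Let $j$ fix $\gamma$ and $\langle\vartheta_\xi\mid\xi<\delta\rangle$, and pick one such ultrafilter $U$ on $\vartheta_\kappa$. Put $\theta_i=j^i(\vartheta_\kappa)=\vartheta_{j^i(\kappa)}$ and $U_i=j^i(U)$. By elementarity, $U_i$ extends $F_{\theta_i}$ and has the completeness prescribed at the index $j^i(\kappa)$. This gives (i). It also gives (ii), since a function from an ordinal into $V_\beta$ has a well-orderable range of size less than $\aleph(V_\beta)$.
\end{proof}

\section{A Large Fixable Set}\label{sec:forcing}

\begin{theorem}\label{large}
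Let $\delta$ be a Berkeley cardinal and $\gamma$ an ordinal. There are a generic extension $V[G]$ and a model $N$ of $\ZF$, with $V\subset N\subset V[G]$ and $N_\gamma=V_\gamma$, in which the following hold:
\begin{enumerate}
\item $\delta$ is a Berkeley cardinal.
\item There is a $\delta$-fixable set $X$ with $\scott(X)>\gamma$. It is a countable union of pairs, and it injects into $\pow(\pow(\theta))$ for some ordinal $\theta$.
\end{enumerate}
\end{theorem}

The plan is to add a Prikry sequence to each $\theta_i$, and to keep the sequence of pairs formed by its even and its odd shifts. No subset of $V_\gamma$ is added, so nothing in $V_\gamma$ can tell the members of these pairs apart. By \eqref{fixinfilter}, the embeddings witnessing that $\delta$ is Berkeley can be made to fix all the Prikry sequences.

We may assume that $\gamma>\delta+\omega$. Fix $\langle\theta_i,U_i\mid i<\omega\rangle$ as in Lemma~\ref{sequence}. A \emph{$U_i$-tree} is a nonempty set $T\subset\theta_i^{<\omega}$, closed under initial segments, such that $\{\beta\mid t\cat\beta\in T\}\in U_i$ for all $t\in T$. The intersection of an $\omega$-sequence of $U_i$-trees is a $U_i$-tree. For $t\in T$, put $T/t=\{u\mid t\cat u\in T\}$.

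\begin{definition}
A condition in $\PP$ is a sequence $\langle(s_i,T_i)\mid i<\omega\rangle$, where $T_i$ is a $U_i$-tree, $s_i\in\theta_i^{<\omega}$, and all but finitely many of the \emph{stems} $s_i$ are empty. A condition $\langle(s_i',T_i')\mid i<\omega\rangle$ extends it iff for each $i$ there is $t\in T_i$ with $s_i'=s_i\cat t$ and $T_i'\subset T_i/t$.
\end{definition}

Conditions with the same stems are compatible. Let $G\subset\PP$ be generic, and let $c_i$ be the union of the $i$th stems of its members. By density, $c_i$ is an eventually increasing $\omega$-sequence in $\theta_i$.

The next two lemmas are the usual argument for the Prikry property, arranged so that no choices are made; compare \cite{abn}.

\begin{lemma}\label{homogeneous}
Let $k,m<\omega$ and $f:\prod_{i<k}\theta_i^{<\omega}\to V_{\gamma+m}$. There are $U_i$-trees $H_i$ for $i<k$, uniformly definable from $f$ and the ultrafilters, such that on $\prod_{i<k}H_i$ the value $f(t_0,\dots,t_{k-1})$ depends only on the lengths of the $t_i$.
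\end{lemma}

\begin{proof}
We use induction on $k$, for all $m$ at once. The case $k=0$ is trivial. Suppose that $f$ has $k+1$ arguments. For $t\in\theta_k^{<\omega}$, let $g(t)$ be the function obtained by fixing the last argument of $f$ to be $t$. The values of $g$ lie in $V_{\gamma+\omega}$ if $k=0$, and in $V_{\theta_{k-1}+\omega}$ otherwise. For $|t|\leq n$, define $g_n(t)$ by downward recursion on $|t|$. If $|t|=n$, let $g_n(t)=g(t)$. If $|t|<n$, let $g_n(t)$ be the value taken by $\beta\mapsto g_n(t\cat\beta)$ on a set in $U_k$, which exists by Lemma~\ref{sequence}(ii).

Let $H_k$ consist of those $t$ such that $g_n(u)=g_n(\emptyset)$ whenever $u$ is an initial segment of $t$ and $n\geq|u|$. By countable completeness, $H_k$ is a $U_k$-tree. For $t\in H_k$ we have $g(t)=g_{|t|}(\emptyset)$. To obtain the other trees, apply the inductive hypothesis to the function
\[
(t_0,\dots,t_{k-1})\mapsto\langle g_n(\emptyset)(t_0,\dots,t_{k-1})\mid n<\omega\rangle,
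\]
whose values lie in $V_{\gamma+m+4}$.
\end{proof}

\begin{lemma}\label{nonewsets}
$\PP$ adds no subsets of $V_\gamma$. Hence $V[G]_{\gamma}=V_{\gamma}$.
\end{lemma}

\begin{proof}
Let $p=\langle(s_i,T_i)\mid i<\omega\rangle$ force that $\dot x\subset\check V_\gamma$. Let $f_k(t_0,\dots,t_{k-1})$ be the set of $y\in V_\gamma$ such that $\check y\in\dot x$ is forced by some condition whose stems are $s_i\cat t_i$ for $i<k$ and $s_i$ for $i\geq k$. Lemma~\ref{homogeneous} gives trees $H^k_i$ for $f_k$. Let $q\leq p$ have the stems $s_i$ and the trees $T_i\cap\bigcap_{k>i}H_i^k$.

Suppose that $q_0,q_1\leq q$ force $\check y\in\dot x$ and $\check y\notin\dot x$, respectively. Choose $k$ so that both have the stems $s_i$ for $i\geq k$. By extending them, we may assume that their stems have equal lengths at each $i<k$. By homogeneity of the trees $H^k_i$, some condition with the same stems as $q_1$ forces $\check y\in\dot x$. That condition is compatible with $q_1$, which is absurd. So $q$ decides every statement $\check y\in\dot x$, and forces $\dot x$ to be in $V$. The last assertion follows by induction on rank.
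\end{proof}

For an eventually increasing $c\in\theta_i^\omega$ and $e\in\{0,1\}$, let $[c]_e$ be the set of $d\in\theta_i^\omega$ such that, for some integer $m\equiv e\pmod2$, we have $d(n)=c(n+m)$ for all large $n$. The sets $[c]_0$ and $[c]_1$ are disjoint. Inserting one term into $c$ interchanges them. In $V[G]$, put
\[
P_i=\{[c_i]_0,[c_i]_1\},\qquad P=\langle P_i\mid i<\omega\rangle,\qquad X=\bigcup_{i<\omega}P_i.
\]
Let $K_\alpha=V_\alpha\cup M(P)$, where $V_\alpha$ is taken in the ground model, and let
\[
N=V(P)=\bigcup_{\alpha\in\OR}L(K_\alpha).
\]
This is the least transitive model of $\ZF$ that includes $V$ and contains $P$; see \cite{grigorieff}. By Lemma~\ref{nonewsets}, $N_\gamma=V_\gamma$. The members of $X$ are sets of subsets of $\omega\times\theta$, where $\theta=\sup_i\theta_i$, so $X$ injects into $\pow(\pow(\theta))$ in $N$.

We use the standard class function $\Phi$, absolute between transitive models of $\ZF$, such that for transitive $K$ the sets $\Phi(K,\beta,z)$, with $\beta\in\OR$ and $z\in K^{<\omega}$, are exactly the members of $L(K)$.

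\begin{lemma}\label{noinjection}
There is no injection of $X$ into $V_\gamma$ in $N$.
\end{lemma}

\begin{proof}
Suppose that $f=\Phi(K_\alpha,\beta,z)$ is one. Each member of $K_\alpha$ is definable in $V[G]$ from $P$, one of the $c_i$, and a set in $V$. So for some $k$, the function $f$ is definable in $V[G]$ from $P,c_0,\dots,c_{k-1}$ and a set in $V$. Let $\dot f$ be a name for the object given by this definition. Take $q\in G$ and $y\in V_\gamma$ such that $q$ forces that the definition yields an injection on $\dot X$ and that $\dot f([\dot c_k]_0)=\check y$.

Let $(s,T)$ be the $k$th coordinate of $q$. Pick $\xi$ with $\langle\xi\rangle\in T$, and put $T'=T\cap(T/\langle\xi\rangle)$. Let $q_0$ and $q_1$ come from $q$ by changing the $k$th coordinate to $(s,T')$ and to $(s\cat\xi,T')$, respectively. Both extend $q$. Inserting $\xi$ after $s$ in the $k$th stem is an isomorphism from the conditions below $q_0$ to those below $q_1$.

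Let $G_0$ be generic with $q_0\in G_0$, and let $G_1$ be the generic filter generated by its image. Then $V[G_0]=V[G_1]$, and the two filters give the same $c_i$ for $i\neq k$. If $c$ and $c'$ are their $k$th sequences, then $[c']_0=[c]_1$ and $[c']_1=[c]_0$. So they give the same $P$, and hence the same value $h$ to $\dot f$. As both contain $q$, we get $h([c]_0)=y=h([c']_0)=h([c]_1)$. But $h$ is injective.
\end{proof}

\begin{lemma}\label{lift}
Let $\zeta<\delta$, and let $M\in N$ be transitive with $\delta\in M$. Then $N$ contains an elementary embedding of $M$ into itself that has its critical point strictly between $\zeta$ and $\delta$ and is the identity on $X\cap M$.
\end{lemma}

\begin{proof}
Choose a limit ordinal $\alpha>\theta$ with $M\in L(K_\alpha)$, and put $K=K_\alpha$. Choose $\xi$ so that every member of $M$ is $\Phi(K,\beta,z)$ for some $\beta<\xi$ and $z\in K^{<\omega}$. Let $\dot M$ be a name for $M$, and put $b=(\PP,\langle U_i\mid i<\omega\rangle,\dot M,\alpha,\xi)$. Take $\lambda$ with $b\in V_\lambda$ and $V_\lambda\prec_{\Sigma_n}V$, where $n$ is large enough that $V_\lambda$ computes the forcing relation correctly for the finitely many formulas used below.

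Call a condition \emph{good} iff there is an elementary $j:V_\lambda\to V_\lambda$ in $V$, with $j(b)=b$ and $\zeta<\crit j<\delta$, that fixes every ordinal occurring in the stems and trees of the condition. The good conditions are dense. To see this, let $p=\langle(s_i,T_i)\mid i<\omega\rangle$ be given, and let $j$ fix $(b,p)$ with $\zeta<\crit j<\delta$. Then $j$ fixes every entry of every $s_i$. It also fixes each $\theta_i$, so $\Fix(j)\cap\theta_i\in U_i$ by \eqref{fixinfilter}. Replacing each $T_i$ by $T_i\cap\Fix(j)^{<\omega}$ thus gives a good extension of $p$.

Let $q\in G$ be good, as witnessed by $j$. If $r\leq q$, then all ordinals occurring in $r$ are fixed by $j$. So $j(r)$ has the same stems as $r$, and each tree $T$ of $r$ satisfies $T=j[T]\subset j(T)$. Hence $r\leq j(r)$. Any $p\in G$ has an extension $r\in G$ below $q$, and then $r\leq j(r)\leq j(p)$. This shows that $j[G]\subset G$.

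We can therefore extend $j$ by setting $\hj(\dot x^G)=j(\dot x)^G$ for names $\dot x\in V_\lambda$. By the forcing theorem and the choice of $\lambda$, this map is well defined and preserves truth in $V[G]$ of the formulas we need. We have $\hj(M)=M$, so $\hj\vert_M:M\to M$ is elementary, with the same critical point as $j$. The canonical name for $\langle c_i\mid i<\omega\rangle$ is fixed by $j$. So $\hj$ fixes each $c_i$, and hence each member of $X$, as well as $P$ and $K$.

It remains to show that $\hj\vert_M\in N$. On $V_\alpha$, the map $\hj$ agrees with $j$. For $d\in\bigcup X$, we have $\hj(d)=j\circ d$. The other members of $K$ are $P$, the sets $(i,P_i)$, $\{i,P_i\}$ and $P_i$, and the members of $X$, and all of these are fixed. Thus $\hj\vert_K$ is definable in $N$ from $j$ and $P$. Finally, for $\beta<\xi$ and $z\in K^{<\omega}$ with $\Phi(K,\beta,z)\in M$,
\[
\hj(\Phi(K,\beta,z))=\Phi(K,j(\beta),\hj\vert_K\circ z).
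\]
This defines $\hj\vert_M$ in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
By Lemma~\ref{lift}, $\delta$ is Berkeley and $X$ is $\delta$-fixable in $N$. By Lemmas~\ref{nonewsets} and~\ref{noinjection}, $N_\gamma=V_\gamma$ and $\scott(X)>\gamma$ in $N$. The remaining properties of $X$ were noted after its definition.
\end{proof}

\begin{corollary}\label{independence}
Let $T$ be the theory $\ZF+\bVP^\omega+\neg\VP(\mathbf{\Pi_1})$, and take $\Gamma=\mathbf{\Pi_1}$ in $(*)$.
\begin{enumerate}
\item If $\ZF+\BC$ is consistent, then so is $T+\neg(*)$.
\item If $\ZF$ with a rank reflecting Berkeley cardinal is consistent, then so is $T+(*)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose first that $\delta$ is Berkeley and that there is no inaccessible cardinal above $\delta$. Then $\delta$ is the largest Berkeley cardinal, and $\bVP^\omega$ holds by Proposition~\ref{fixtovp} and Lemma~\ref{basic}(i). As in \cite[Theorem~5.13]{mohammd}, $\VP(\mathbf{\Pi_1})$ fails: an elementary embedding between two of the structures $(V_{\alpha+\omega},\in,\alpha,\xi)_{\xi\leq\delta}$, with $\alpha>\delta$, would have an inaccessible critical point above $\delta$. So $T$ holds.

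Given any Berkeley cardinal $\delta$, we can arrange this situation by passing to $V_\kappa$ for the least inaccessible $\kappa>\delta$, if there is one. If $\delta$ was rank reflecting, then it remains so in $V_\kappa$. Part (ii) now follows from Corollary~\ref{sizedecides}.

For part (i), apply Theorem~\ref{large} in this model, with any $\gamma\geq\delta$. An ordinal that is inaccessible in $N$ is inaccessible in $V$, so $N$ has no inaccessible above $\delta$ and satisfies $T$. Let $\tau$ consist of a binary relation symbol $E\in V_\omega$ and the constants $(x,1,0)$ for $x\in X$. By Lemma~\ref{parameters}, $\tau$ is $\delta$-fixable in $N$. Hence $\bVP_\tau$ holds there, although $\scott(\tau)>\gamma\geq\delta$.
\end{proof}

The hypothesis of part (i) cannot be weakened, since $T$ proves $\BC$. The hypothesis of part (ii) follows from the consistency of a proper class of Berkeley cardinals, as these then form a club class.

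So the first implication in Theorem~\ref{threshold} cannot be reversed in general. We have not been able to decide the same question for the last one.

\begin{question}\label{open}
If $\delta$ is Berkeley and $\aleph^*(\pow(X))<\delta$, must $X$ be $\delta$-fixable?
\end{question}

The answer is positive in the two cases of Corollary~\ref{sizedecides}. The simplest case we cannot settle is that of a countable union of finite sets. An embedding $j$ that fixes the sequence of these sets permutes each of them. If their sizes are at most $n$, then the iterate $j^{n!}$ is the identity on the union, which is therefore $\delta$-fixable. We do not know what happens when the sizes are unbounded.

\end{document}
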